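\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2019}
\nolinenumbers
\hideLIPIcs
\usepackage{xspace}

\title{Quantifier-Free Dynamic Complexity of Document Spanners}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Complexity theory and logic}
\keywords{Document spanners, dynamic complexity, quantifier-free updates, periodicity}

\newcommand{\df}{:=}
\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\dynfo}{\cls{DynFO}}
\newcommand{\dynqf}{\cls{DynQF}}
\newcommand{\dynprop}{\cls{DynPROP}}
\newcommand{\dyncq}{\cls{DynCQ}}
\newcommand{\dynucq}{\cls{DynUCQ}}
\newcommand{\dyncqneg}{\cls{DynCQ^{\neg}}}
\newcommand{\dynefo}{\cls{Dyn\exists^*FO}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\Eq}{\mathsf{Eq}}
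\newcommand{\constr}{\mathsf{C}}
\newcommand{\rM}{\mathsf{M}}
\newcommand{\rG}{\mathsf{G}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rK}{\mathsf{K}}
\newcommand{\tfirst}{\mathsf{first}}
\newcommand{\tright}{\mathsf{right}}
\newcommand{\tleft}{\mathsf{left}}
\newcommand{\tsat}{\mathsf{sat}}
\newcommand{\thom}{\mathsf{hom}}
\newcommand{\tsize}{\mathsf{size}}
\newcommand{\op}{\mathsf{op}}

\begin{document}
\maketitle

\begin{abstract}
Freydenberger and Thompson (ICDT~2020) proved that the result of a core spanner on a changing word can be maintained in \dyncq, that is, with conjunctive queries as update formulas. We lower this bound to \dynqf, where updates may use auxiliary functions but no quantifiers. The setting is unchanged; in particular, we need neither built-in arithmetic nor precomputation. The functions cannot be dispensed with.

We also obtain new bounds for generalized core spanners. They are in \dyncq if set differences are not nested, and in \dyncqneg in general; the previous bound was \dynfo. Under the $k$-set disjointness conjecture, one difference followed by a projection already leads out of \dynqf.
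\end{abstract}

\section{Introduction}\label{sec:intro}
The framework of document spanners is due to Fagin, Kimelfeld, Reiss, and Vansummeren~\cite{fag:spa}. A spanner reads a text and returns a table whose entries are \emph{spans}, intervals of positions of that text. One builds spanners by extracting tables with regular expressions or automata that have variables, and then applying relational operators to these tables.

The choice of operators determines the class. Union, projection, and join give the \emph{regular spanners}. The \emph{core spanners} may in addition select those rows in which two spans have the same content, and the \emph{generalized core spanners} may also take set differences.

If the text is edited, the table has to follow. \emph{Dynamic complexity}, which goes back to Dong, Su, and Topor~\cite{don:non} and to Patnaik and Immerman~\cite{pat:dynfo}, measures the difficulty of this task by the logic that is needed to define the new table and new auxiliary data from the old ones. First-order logic gives the class \dynfo. Zeume and Schwentick~\cite{zeu:dyncq} arranged its main fragments in the chain
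\[
\dynprop\subset\dynqf\subseteq\dyncq\subseteq\dyncqneg\subseteq\dynfo .
\]
The update formulas of \dyncq and \dyncqneg are conjunctive queries, respectively without and with negated atoms. Those of \dynprop and \dynqf have no quantifiers; the former class stores only relations, while the latter also stores functions. An existential quantifier lets an update search the whole text. In \dynqf, each new value must be found with a constant number of look-ups.

Freydenberger and Thompson~\cite{fre:dyn} placed regular spanners in \dynprop and generalized core spanners in \dynfo. Their main theorem is that core spanners are in \dyncq. Its proof maintains the relation of equal subwords and, after every update, uses existential quantifiers to search for the spans that the spanner projects away.

Our main result is that this search is unnecessary: in the same setting, \emph{every core spanner can be maintained in \dynqf}. As \dynprop contains only regular languages~\cite{gel:dyn}, this is the lowest class of the chain that contains the core spanners. We deduce that \dyncq contains all generalized core spanners without nested differences, and that \dyncqneg contains all generalized core spanners. We do not prove unconditionally that \dynqf is smaller than \dyncq, but we give a spanner that separates the two classes under a conjecture from the theory of data structures.

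The idea of the proof is to store answers in advance, for all ways of interpreting the string equalities of the spanner on words that are glued together from a few subwords of the current text. At first sight, this cannot be sustained, because every update may cut these subwords into more pieces. We show that six pieces always suffice. Every match that spreads over more pieces belongs to one of boundedly many families that have a purely arithmetic description.

\subparagraph*{Related work}
To our knowledge, the bounds of~\cite{fre:dyn} (see also Thompson~\cite{tho:thesis}) are the best previous ones for core and generalized core spanners. The class \dynqf is due to Hesse~\cite{hes:thesis}. Gelade, Marquardt, and Schwentick~\cite{gel:dyn} showed that it contains the Dyck languages and, given precomputation, all existential first-order properties. The latter result concerns inputs that change by one tuple at a time. It does not cover core spanners, since one letter can affect an unbounded number of string equalities.

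Schmidt, Schwentick, Tantau, Vortmeier, and Zeume~\cite{sch:work} and Albert~\cite{alb:lce} minimize the work of dynamic string algorithms that run in constant parallel time. In particular, Albert maintains longest common extensions and squares with work $O(n^\epsilon)$. Their machine model corresponds to full \dynfo, and our programs need a large polynomial amount of work, so the results are incomparable.

We borrow several techniques. Covers of a word by subwords of another word in which no two neighbors can be merged were used by Amir, Landau, Lewenstein, and Sokol~\cite{ami:dyn} and by Bille et al.~\cite{bil:drc}, in both cases for a reference word that does not change. Grouping overlapping occurrences into arithmetic progressions and comparing the places where a period ends are standard in compressed and internal pattern matching~\cite{kar:pat,koc:ipm}. Building arithmetic while updates arrive goes back to Etessami~\cite{ete:dyn}, and the use of parallel threads for this purpose to Datta et al.~\cite{dat:reach}. Our bound for nested differences combines the main result with the look-ahead technique by which Zeume and Schwentick~\cite{zeu:dyncq} maintain first-order queries.

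\subparagraph*{Structure of the paper}
After the definitions in \cref{sec:prelim}, we prove the main result (\cref{thm:main}) in \cref{sec:main}. Set difference is the topic of \cref{sec:diff}, and \cref{sec:conc} lists open questions. Two lemmas are only explained in the main text; their full proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
We write $[a,b]$ and $[a,b)$ for closed and half-open intervals of integers, and $\subset$ for proper inclusion. Congruence modulo $0$ means equality. Throughout, $\Sigma$ is a fixed non-empty finite alphabet, and $\varepsilon$ is the empty word. Positions are counted from $0$, so that $w=w(0)\cdots w(|w|-1)$. The \emph{subwords} of $w$ are the words $w[i,j)\df w(i)\cdots w(j-1)$. An integer $p\geq1$ is a \emph{period} of $w$ if $w(x)=w(x+p)$ whenever both are defined. We use the following form of the theorem of Fine and Wilf~\cite{fin:wil}: if $p$ and $q$ are periods of $w$ and $p+q\leq|w|$, then so is $\gcd(p,q)$.

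\subsection{Document Spanners and Spanner Algebra}
A \emph{span} of $w$ is a pair $[i,j\rangle$ with $0\leq i\leq j\leq|w|$, and its \emph{content} is $w[i,j)$. A \emph{spanner} $P$ with a finite set of variables $V$ assigns to each word $w$ a set $P(w)$ of \emph{tuples}, which are maps from $V$ to spans of $w$. If $V=\emptyset$, we identify $P$ with the language $\{w\mid P(w)\neq\emptyset\}$.

A \emph{functional vset-automaton} is an NFA over $\Sigma\cup\{{\vdash_x},{\dashv_x}\mid x\in V\}$ such that, for each $x\in V$, every accepted word contains the \emph{markers} $\vdash_x$ and $\dashv_x$ exactly once and in this order. Deleting the markers from an accepted word leaves some $w\in\Sigma^*$, and the places of the markers determine a tuple of spans of $w$. The automaton represents the spanner that maps $w$ to the set of all tuples that arise in this way.

Union $\cup$, projection $\pi$, natural join $\bowtie$, and difference $\setminus$ are applied to the sets $P(w)$ as in relational algebra. The selection $\xi^=_{x,y}$ keeps the tuples in which $x$ and $y$ have the same content. The \emph{core spanners} are obtained from functional vset-automata with $\cup,\pi,\bowtie,\xi^=$, and the \emph{generalized core spanners} with these operators and $\setminus$. One gets the same classes by starting from \emph{regex formulas}, which are regular expressions in which $x\{\alpha\}$ stands for ${\vdash_x}\,\alpha\,{\dashv_x}$; see~\cite{fag:spa,fre:splog}.

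\subsection{Position Formulas}\label{sec:logic}
Where~\cite{fre:dyn} uses a logic on words, we use one on positions.

\begin{definition}
On a word $w$, variables range over $[0,|w|]$, and the constant $\len$ denotes~$|w|$. \emph{Position formulas} are built with $\land$, $\lor$, and $\exists$ from the following atoms:
\begin{itemize}
\item linear inequalities with integer coefficients in the variables and $\len$,
\item $\Eq(i,i',j,j')$, which states $i<i'$, $j<j'$, and $w[i,i')=w[j,j')$,
\item $\constr_L(i,i')$ for a regular language $L$, which states $i<i'$ and $w[i,i')\in L$.
\end{itemize}
A formula \emph{defines} a spanner $P$ if it has two free variables $x^o,x^c$ for each variable $x$ of $P$, and on every $w$, its satisfying assignments are the tuples of $P(w)$, read as $x\mapsto[x^o,x^c\rangle$.
\end{definition}

\begin{lemma}\label{lem:logic}
Every core spanner is defined by a position formula.
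\end{lemma}
\begin{proof}
The variants of $\Eq$ and $\constr_L$ that admit empty subwords are obtained by adding the disjunct $i=i'\land j=j'$ and, if $\varepsilon\in L$, the disjunct $i=i'$. An automaton with $k$ variables accepts words of the form $u_0\gamma_1u_1\cdots\gamma_{2k}u_{2k}$, with markers $\gamma_i$ and $u_i\in\Sigma^*$. Only finitely many sequences of $2k$ marker transitions occur in accepting runs. Once this sequence is fixed, the condition on each $u_i$ is membership in a regular language $L_i$. We express this by $z_0=0$, $z_{2k+1}=\len$, and the constraints $w[z_i,z_{i+1})\in L_i$, where $z_1,\dots,z_{2k}$ are the free variables that belong to $\gamma_1,\dots,\gamma_{2k}$, and $z_0,z_{2k+1}$ are quantified. We then take the disjunction over all sequences. The operators $\cup,\pi,\bowtie,\xi^=$ translate to $\lor$, $\exists$, $\land$, and conjunction with a string equality.
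\end{proof}

The finitely many regular languages in a position formula are recognized by one morphism $h\colon\Sigma^*\to F$ into a finite monoid. Hence, the formula is equivalent to a disjunction of formulas
\begin{equation}\label{eq:nf}
\psi(\vec x)=\exists\vec z\colon\bigl(\theta(\len,\vec x,\vec z)\land\alpha_1(\vec y_1)\land\dots\land\alpha_k(\vec y_k)\bigr).
\end{equation}
Here, each $\alpha_e$ is $\Eq$ or $\constr_{h^{-1}(g)}$ for some $g\in F$, each $\vec y_e$ consists of variables from $\vec x,\vec z$, and $\theta$ is a conjunction of linear inequalities that includes $0\leq y\leq\len$ for every variable $y$.

\subsection{Dynamic Complexity}\label{sec:dyn}
We work in the setting of~\cite{fre:dyn}, up to the numbering of positions. A \emph{word-structure} has a domain $D=[0,n]$ with its order, a constant $\$=n$, and disjoint unary relations $R_\zeta\subseteq[0,n)$ for $\zeta\in\Sigma$. The members of these relations are the \emph{symbol-elements}, and their letters, read from left to right, form the current word $w$. For $u<n$, the update $\mathsf{ins}_\zeta(u)$ makes $\zeta$ the letter of $u$, and $\mathsf{reset}(u)$ leaves $u$ without a letter. Our programs also tolerate updates that change nothing.

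Let $\rank(x)$ be the number of symbol-elements that are smaller than $x$. This function maps the symbol-elements together with $\$$ bijectively to $[0,|w|]$. Through this bijection, the endpoints of the tuples of a spanner $P$ form a relation $R^P$ on $D$, the \emph{spanner relation}. In the same way, each position formula defines a relation on $D$.

A \emph{dynamic program} has finitely many auxiliary relations and, possibly, auxiliary functions on $D$. At the start, the word is empty, and the auxiliary relations and the graphs of the auxiliary functions are defined by first-order formulas over the word-structure. For each type of update, the program has an \emph{update formula} for each auxiliary relation and an \emph{update term} for each auxiliary function. These take $u$ as a parameter, are evaluated on the new word-structure with the old auxiliary data, and define the new auxiliary data. Update terms are built from variables and constants by applying auxiliary functions and $\mathsf{ite}(\varphi,t_1,t_2)$ (``if $\varphi$ then $t_1$ else $t_2$''), where $\varphi$ is quantifier-free and may itself contain update terms~\cite{gel:dyn}. The program \emph{maintains} $P$ if one of its relations equals $R^P$ at all times.

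\begin{definition}
\dynqf is the class of queries that are maintained by programs with quantifier-free update formulas. The classes \dynprop, \dyncq, \dynucq, \dyncqneg, \dynefo, and \dynfo have no auxiliary functions. Their update formulas are, in this order, quantifier-free formulas, conjunctive queries, unions of conjunctive queries, conjunctive queries with negated atoms, existential formulas, and first-order formulas.
\end{definition}

From~\cite{zeu:dyncq}, we use $\dynqf\subseteq\dynucq=\dyncq$ and $\dynefo=\dyncqneg$; neither is needed for the main result. Quantifier-free formulas and update terms are closed under substitution. Thus, a \dynqf-program may perform any constant number of consecutive quantifier-free steps in response to one update.

\section{Core Spanners are in \dynqf}\label{sec:main}
For this section, we fix a position formula, its disjuncts~\eqref{eq:nf}, and the morphism $h\colon\Sigma^*\to F$. We first describe our data structure in a model that can add and subtract positions, and then show that \dynqf can simulate this model.

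The model has a \emph{capacity} $N\geq1$. A \emph{value} is an integer in $[-\kappa N,\kappa N]$, where $\kappa$ is a constant, and a \emph{table} is a function of fixed arity from values to values. A \emph{bounded procedure} is a loop-free program, the same for all $N$, that uses integer constants, the value $N$, addition, subtraction, comparisons, case distinctions, and table look-ups. Loops with a constant bound are allowed as abbreviations, and members of fixed finite sets are coded by constants. In a \emph{round}, all entries of a fixed finite set of tables are replaced simultaneously. Each new entry is computed by a bounded procedure from its arguments, the old tables, and a constant number of input values. All numbers that we need are $O(N)$, and we choose $\kappa$ large enough to accommodate them; results outside the range are replaced by~$0$.

\begin{definition}
Let $v$ be a word with $1\leq|v|\leq N$. A \emph{block} over $v$ is a triple $(a,b,s)$ with $0\leq a<b\leq N$ and $0\leq s\leq|v|-(b-a)$. It places the letter $v(s+i-a)$ at each $i\in[a,b)$. A \emph{$t$-cover} over $v$ is a non-empty sequence $X$ of at most $t$ blocks, each of which starts where its predecessor ends. We write $\dom(X)$ for the union of their intervals, $X(i)$ for the letter at $i$, and $X[i,i')$ for $X(i)\cdots X(i'-1)$.

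A \emph{window} of $X$ is a non-empty sequence of consecutive blocks of $X$, and a \emph{boundary} is the start of any block but the first. A cover is \emph{reduced} if no window of two blocks spells a subword of $v$.
\end{definition}

A bounded procedure can shift a $t$-cover and restrict it to a non-empty subinterval; the result is again a $t$-cover. We write $\hat v$ for the $1$-cover $(0,|v|,0)$. An \emph{$r$-edit} of $v$ is an $r$-cover $U$ over $v$ with a domain of the form $[0,\ell)$, and its \emph{result} is the word $U[0,\ell)$.

\begin{example}
Let $v=\mathtt{spanner}$. The cover $(0,2,1),(2,3,4)$ spells $\mathtt{pa}\cdot\mathtt{n}$. It is not reduced, as the single block $(0,3,1)$ spells the same word. The cover $(0,3,4),(3,7,0)$ is reduced. As a $2$-edit, it moves the prefix $\mathtt{span}$ to the end and has the result $\mathtt{nerspan}$.
\end{example}

Next, we define the relations by which we reinterpret the atoms of~\eqref{eq:nf}. All of them are relations on $[0,N]$, regardless of $v$. This allows us to compare relations that are described over different words.

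\begin{definition}\label{def:basic}
For $0\leq a\leq b\leq N$, $0\leq a'\leq b'\leq N$, $|d|\leq N$, and $0\leq p\leq N$, the \emph{grid} $\rG(a,b,a',b',d,p)$ is the set of all $(i,i',j,j')$ with
\[
a\leq i<i'\leq b,\qquad a'\leq j<j'\leq b',\qquad j-i=j'-i',\qquad j-i\equiv d\pmod p.
\]
For covers $X$ and $Y$ with domains $[a,b)$ and $[a',b')$, for $g\in F$, and for $S\subseteq F^2$, let
\begin{align*}
\rM(X,Y)&\df\{(i,i',j,j')\mid a\leq i<i'\leq b,\ a'\leq j<j'\leq b',\ X[i,i')=Y[j,j')\},\\
\rH(X,g)&\df\{(i,i')\mid a\leq i<i'\leq b,\ h(X[i,i'))=g\},\\
\rK(X,Y,S)&\df\{(i,i')\mid a\leq i<b,\ a'<i'\leq b',\ (h(X[i,b)),h(Y[a',i')))\in S\}.
\end{align*}
The elements of $\rM(X,Y)$ are \emph{matches}, and $j-i$ is the \emph{shift} of a match. The \emph{basic relations} over $v$ are the grids, the relations $\rM(X,Y)$ for $6$-covers over $v$, and the relations $\rH(X,g)$ and $\rK(X,Y,S)$ for $1$-covers over $v$.
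\end{definition}

A basic relation is described by its type and its parameters, which we pad to a tuple of values of fixed length. Whenever a basic relation is the argument of a table or the output of a procedure, we mean such a description.

\begin{definition}\label{def:tables}
The \emph{tables for $v$} are $\tsize\df|v|$, $\thom(i,j)\df h(v[i,j))$, and the following. For each $4$-ary basic relation $B$ over $v$ and all $i,i',j\in[0,N]$,
\begin{align*}
\tfirst(B,i,i')&\df\min\bigl(\{N\}\cup\{o\mid (i,i',o,o')\in B\text{ for some }o'\}\bigr),\\
\tright(B,i,j)&\df\max\bigl(\{0\}\cup\{\ell\mid(i,i+\ell,j,j+\ell)\in B\}\bigr),\\
\tleft(B,i,j)&\df\max\bigl(\{0\}\cup\{\ell\mid(i-\ell,i,j-\ell,j)\in B\}\bigr).
\end{align*}
For each disjunct $\psi$ as in~\eqref{eq:nf}, all basic relations $B_1,\dots,B_k$ over $v$ with the arities of $\alpha_1,\dots,\alpha_k$, and all $\ell,\vec x$ from $[0,N]$, the entry $\tsat_\psi(B_1,\dots,B_k,\ell,\vec x)$ states whether there is a tuple $\vec z$ over $[0,N]$ with
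\[
\theta(\ell,\vec x,\vec z)\land\vec y_1\in B_1\land\dots\land\vec y_k\in B_k.
\]
Entries at arguments of any other form are arbitrary.
\end{definition}

The tables $\tsat_\psi$ contain the answer to our query. The others serve to compute with covers. For covers $X,Y$, let $\rho_{X,Y}(i,j)$ and $\lambda_{X,Y}(i,j)$ be defined like $\tright(B,i,j)$ and $\tleft(B,i,j)$ for the relation $B=\rM(X,Y)$, which need not be basic. These are the lengths of the longest common extensions to the right and to the left.

\begin{lemma}\label{lem:tools}
Fix $t$. Given the tables for $v$ and $t$-covers $X,Y$ over $v$, bounded procedures can compute
\begin{enumerate}
\item $\rho_{X,Y}(i,j)$ and $\lambda_{X,Y}(i,j)$ for given $i,j$;
\item a reduced $t$-cover with the same domain and letters as $X$;
\item if $Y$ is reduced, the least $o\geq x$ at which the word spelled by $Z$ occurs in $Y$, or the fact that there is none, for a given $2$-cover $Z$ and a given $x$.
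\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $i\notin\dom(X)$ or $j\notin\dom(Y)$, we stop. Otherwise, we find the blocks $X'$ and $Y'$ that contain $i$ and $j$, and advance both positions by $\tright(\rM(X',Y'),i,j)$. If neither position reaches the end of its block, we have found a mismatch and stop. If one does, we repeat, which happens at most $2t$ times. The total advance is $\rho_{X,Y}(i,j)$. The computation of $\lambda$ is symmetric.

(2) A window $Z$ of two blocks with domain $[a,b)$ spells a subword of $v$ if and only if $s\df\tfirst(\rM(Z,\hat v),a,b)$ is less than $N$. In this case, we replace $Z$ by the block $(a,b,s)$. After fewer than $t$ replacements, the cover is reduced.

(3) As $Y$ is reduced, an interval on which $Y$ spells a subword of $v$ does not contain two consecutive blocks. Therefore, it meets at most three blocks. Each block of $Z$ spells a subword of $v$, so every occurrence of $Z$ lies in a window of at most six blocks. For each such window, let $Y'$ be its restriction to the positions $\geq x$, unless there are none. We return the minimum of the values $\tfirst(\rM(Z,Y'),a,b)$, where $[a,b)=\dom(Z)$. If no value is less than $N$, there is no occurrence.
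\end{proof}

The next lemma is the heart of the construction. Its point is that $t$ is arbitrary, while the number six in \cref{def:basic} does not depend on $t$.

\begin{lemma}\label{lem:match}
Fix $t$. Given the tables for $v$ and $t$-covers $X,Y$ over $v$, a bounded procedure can compute a list of $O(t^2)$ basic relations over $v$ whose union is $\rM(X,Y)$.
\end{lemma}

The idea is as follows. We reduce both covers. Matches that meet at most three blocks on each side belong to $\rM(X',Y')$ for short windows $X',Y'$. Every other match contains two complete consecutive blocks on one side. These spell a word that does not occur in $v$, so its copy on the other side crosses a boundary. The occurrences of one word that cross one boundary form an arithmetic progression, whose difference is a period of that word. A match that stays inside the two periodic stretches belongs to one grid. A match can leave them only if the period breaks at the same moment on both sides, and this happens for at most two shifts. The full proof is in \cref{app:match}.

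\begin{example}
Let $v=(\mathtt{ab})^m$, let $N\geq14m$, and let $X$ consist of seven copies of $v$, placed on $[0,14m)$. No $6$-cover over $v$ is long enough to account for the match $(0,14m,0,14m)$. But $\rM(X,X)$ is the grid $\rG(0,14m,0,14m,0,2)$.
\end{example}

The corresponding statement for regular constraints is much simpler.

\begin{lemma}\label{lem:regular}
Fix $t$. Given the tables for $v$ and $t$-covers $X,Y$ over $v$, a bounded procedure can write each of $\rH(X,g)$ and $\rK(X,Y,S)$ as a union of at most $t^2$ basic relations over $v$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_p$ and $Y_1,\dots,Y_q$ be the blocks. We read the images $f_k$ of $X_k$ and $f'_l$ of $Y_l$ under $h$ from $\thom$. Distinguishing the blocks that contain $i$ and $i'-1$ gives
\begin{align*}
\rH(X,g)&=\bigcup_k\rH(X_k,g)\cup\bigcup_{k<l}\rK\bigl(X_k,X_l,\{(g_1,g_2)\mid g_1f_{k+1}\cdots f_{l-1}g_2=g\}\bigr),\\
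\rK(X,Y,S)&=\bigcup_{k,l}\rK\bigl(X_k,Y_l,\{(g_1,g_2)\mid(g_1f_{k+1}\cdots f_p,\ f'_1\cdots f'_{l-1}g_2)\in S\}\bigr).\qedhere
\end{align*}
\end{proof}

We can now show that the tables contain everything that is needed for their own update.

\begin{lemma}\label{lem:update}
Fix $r$. Given an $r$-edit of $v$ with result $v'$, one round transforms the tables for $v$ into the tables for $v'$.
\end{lemma}
\begin{proof}
Let $U$ be the edit; we mark the new tables with a prime. The value $\tsize'$ is the length of $\dom(U)$. For $\thom'(i,j)$, we restrict $U$ to $[i,j)$ and multiply the images of the blocks; if $i=j$, we return the identity of $F$.

Let $B$ be a basic relation over $v'$. We claim that a bounded procedure with access to the old tables finds basic relations $B^1,\dots,B^q$ over $v$ with $B=B^1\cup\dots\cup B^q$. If $B$ is a grid, it is already basic over $v$. Otherwise, we replace each block $(a,b,s)$ in the description of $B$ by the restriction of $U$ to $[s,s+b-a)$, shifted by $a-s$. This $r$-cover over $v$ puts the same letters at the same positions as the block. Now $B$ is described by $6r$-covers over $v$, and \cref{lem:match} or \cref{lem:regular} proves the claim.

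By \cref{def:tables},
\[
\tfirst'(B,i,i')=\min_{l}\tfirst(B^l,i,i'),\qquad
\tright'(B,i,j)=\max_{l}\tright(B^l,i,j),
\]
and likewise for $\tleft'$. Finally, we decompose each of the arguments $B_1,\dots,B_k$ of $\tsat'_\psi$. As conjunction and existential quantification distribute over disjunction,
\[
\tsat'_\psi(B_1,\dots,B_k,\ell,\vec x)=\bigvee_{l_1,\dots,l_k}\tsat_\psi(B_1^{l_1},\dots,B_k^{l_k},\ell,\vec x).
\]
Each right-hand side consists of a constant number of look-ups in the old tables.
\end{proof}

An edit can only use letters that occur in $v$. We therefore fix a word $\sigma$ that lists each letter of $\Sigma$ once, and represent the current word $w$ by $v\df w\sigma$. The first tables that we need are then those for $\sigma$.

\begin{lemma}\label{lem:init}
For $N\geq|\Sigma|$, the tables for $\sigma$ can be computed from tables with arbitrary contents by a fixed sequence of loops, each of which repeats one round at most $2N+1$ times.
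\end{lemma}
\begin{proof}
We use additional tables as scratch space. First, we apply the rule
\[
\mathsf{div}(p,x)\df(x=0)\lor\bigl(0<p\leq x\land\mathsf{div}(p,x-p)\bigr)
\]
for $2N+1$ rounds. By induction, after $x+1$ rounds, $\mathsf{div}(p,x)$ states whether $x\equiv0\pmod p$. Now a bounded procedure can test membership in a grid. It can also test membership in any other basic relation over $\sigma$, since the covers in its description have length at most $6|\Sigma|$ and can be inspected letter by letter.

The tables $\tsize$ and $\thom$ take one round. Every other entry in \cref{def:tables} is a minimum, maximum, or disjunction, over a constant number of variables from $[0,N]$, of a quantity that a bounded procedure computes. We tabulate this quantity and eliminate the variables one after the other. For each of them, a counter runs through $[0,N]$ in $N+1$ rounds, while a table that is indexed by all remaining arguments keeps the running minimum, maximum, or disjunction.
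\end{proof}

A first-order initialization over a linear order cannot define addition, let alone these tables. The next lemma removes this obstacle.

\begin{lemma}\label{lem:sim}
There is a \dynqf-program that maintains $\rank$ and, after every update, holds an encoding of the tables for $w\sigma$ for some capacity $N\geq|w\sigma|$. Every bounded procedure on these tables whose inputs are values of $\rank$ can be evaluated by update terms.
\end{lemma}

The program runs one thread for each length $m\leq n$. Thread $m$ needs $O(m)$ steps to build its arithmetic and its first tables, and then replays the updates that it has missed. If it makes sufficiently many steps per update, it has caught up after the $m$-th update, and up to then the word has at most $m$ letters. The details are in \cref{app:sim}. We are now ready for the main result.

\begin{theorem}\label{thm:main}
Every core spanner can be maintained in \dynqf. The same holds for every relation that is defined by a position formula.
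\end{theorem}
\begin{proof}
By \cref{lem:logic}, it suffices to prove the second claim. We run the program from \cref{lem:sim} and let $v\df w\sigma$. For a disjunct $\psi$, let $B_e\df\rM(\hat v,\hat v)$ if $\alpha_e$ is $\Eq$, and $B_e\df\rH(\hat v,g)$ if $\alpha_e$ is $\constr_{h^{-1}(g)}$. On arguments from $[0,|w|]$, the relation $B_e$ agrees with $\alpha_e$ on $w$, and $\theta(|w|,\vec x,\vec z)$ confines all variables to this range. Hence, a tuple $\vec a$ over $D$ belongs to the relation if and only if each of its components is a symbol-element or $\$$, and
\[
\tsat_\psi\bigl(B_1,\dots,B_k,\rank(\$),\rank(\vec a)\bigr)
\]
holds for some $\psi$. This is a quantifier-free condition, which we evaluate as the last step of each update. Before the first update, the relation is either empty or $\{(\$,\dots,\$)\}$, depending only on the formula, and we initialize it accordingly.
\end{proof}

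As position formulas contain linear inequalities, the theorem also covers core spanners with selections that compare the lengths of spans. The auxiliary functions are necessary: every language in \dynprop is regular~\cite{gel:dyn}, whereas the core spanner $\pi_\emptyset\xi^=_{x,y}(x\{\Sigma^*\}y\{\Sigma^*\})$ defines $\{uu\mid u\in\Sigma^*\}$, which is not regular if $|\Sigma|\geq2$.

\section{Set Difference in \dynqf, \dyncq, and \dyncqneg}\label{sec:diff}
Unlike conjunctive queries, quantifier-free formulas can be negated. In this section, we use this to improve the \dynfo-bound of~\cite{fre:dyn} for generalized core spanners, and then examine where \dynqf ends.

\begin{corollary}\label{cor:boolean}
Every spanner that is obtained from core spanners with $\cup$, $\bowtie$, $\xi^=$, and $\setminus$ can be maintained in \dynqf.
\end{corollary}
\begin{proof}
A selection is a join with the core spanner that returns all pairs of spans with equal content. Thus, the spanner relation is a Boolean combination of finitely many relations that \cref{thm:main} maintains. We run these programs side by side and combine their update formulas in the same way.
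\end{proof}

\begin{example}
The words that contain a non-empty square form the language of a core spanner, so the square-free words are in \dynqf. Likewise, a core spanner returns the spans whose content also occurs at another place. Hence, the spans whose content is unique in the text can be maintained in \dynqf.
\end{example}

\begin{theorem}\label{thm:flat}
If a generalized core spanner has an expression in which no difference occurs inside an operand of another difference, then it can be maintained in \dyncq.
\end{theorem}
\begin{proof}
The spanner relation is defined by an existential-positive formula over the relations of core spanners and of differences of two core spanners. By \cref{cor:boolean}, these are in \dynqf, and hence in \dynucq. We substitute their \dynucq-update formulas for the atoms. The result is existential-positive, and therefore equivalent to a union of conjunctive queries. The initialization is obtained by the same substitution. Now use $\dynucq=\dyncq$.
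\end{proof}

Nested differences lead to alternating quantifiers. Following~\cite{zeu:dyncq}, we evaluate one quantifier per update, and do so in advance for all updates that may come.

\begin{theorem}\label{thm:general}
Every generalized core spanner can be maintained in \dyncqneg.
\end{theorem}
\begin{proof}
The spanner relation is defined by a first-order formula $\chi_0(\vec x)$ over the relations of finitely many core spanners. Let $\Pi$ be a \dynqf-program that maintains all of these. Using prenex form and dummy variables, we may assume that
\[
\chi_j(\vec x,z_1,\dots,z_j)=\exists z_{j+1}\colon\neg\chi_{j+1}(\vec x,z_1,\dots,z_{j+1})\quad\text{for }0\leq j<d,
\]
and that $\chi_d$ is quantifier-free. We simulate $\Pi$ and store its functions as graphs. By quantifying the values of all subterms, we can express each quantifier-free formula over the state of $\Pi$, and the graph of each update term, with an existential formula.

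For each $j\in[0,d]$ and all types of updates $\op_1,\dots,\op_j$, we add a relation $S_{\op_1,\dots,\op_j}$. For $u_1,\dots,u_j<\$$, it shall contain $(u_1,\dots,u_j,\vec x,z_1,\dots,z_j)$ if and only if $\chi_j(\vec x,z_1,\dots,z_j)$ holds in the state that $\Pi$ would reach from its present state by $\op_1(u_1),\dots,\op_j(u_j)$. For $j<d$, the update formula for $\op(u)$ is
\[
\exists z_{j+1}\colon\neg S_{\op,\op_1,\dots,\op_j}(u,u_1,\dots,u_j,\vec x,z_1,\dots,z_{j+1}).
\]
For $j=d$, we substitute $d+1$ updates of $\Pi$, with their effects on the word-structure, into $\chi_d$. This gives a quantifier-free formula over the state of $\Pi$, and so an existential update formula. Substitution also shows that the initial values of all these relations are first-order definable. The relation for $j=0$ is the spanner relation, which is therefore in $\dynefo=\dyncqneg$.
\end{proof}

\Cref{cor:boolean} does not allow a projection after a difference, and there is evidence that it cannot. In the \emph{$k$-set disjointness problem}, one preprocesses sets $S_1,\dots,S_m$ of total size $s$. A query names $k$ of them and asks whether their intersection is empty. Goldstein, Kopelowitz, Lewenstein, and Porat~\cite[Conjecture~9]{gol:space} conjecture that constant query time requires space $\tilde\Omega(s^k)$.

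\begin{proposition}\label{prop:limit}
There are core spanners $P_1,P_2$ with the following property. If $\pi_\emptyset(P_1\setminus P_2)$ can be maintained in \dynqf, then there is a constant $c$ such that, for every fixed $k$, the $k$-set disjointness problem has a data structure with space $O(s^c)$ and constant query time.
\end{proposition}
\begin{proof}
Over $\Sigma=\{\mathtt a,\mathtt b,\mathtt c,\mathtt d,\#\}$, let
\begin{align*}
P_1&\df\Sigma^*\,\#\,x\{(\mathtt a\lor\mathtt b\lor\mathtt c)^*\}\,\#\,\Sigma^*,\\
P_2&\df\pi_x\,\xi^=_{y,z}\bigl(\Sigma^*\,x\{\Sigma^*\,\mathtt c\,y\{\mathtt a^+\}\,\mathtt b\,\Sigma^*\}\,\Sigma^*\,\mathtt d\,z\{\mathtt a^+\}\,\mathtt b\,\Sigma^*\bigr).
\end{align*}
We may assume that the sets are non-empty subsets of $[1,s]$, so that $m\leq s$. For $e\in[1,s]$, let $w_e$ be the concatenation of the words $\mathtt{ca}^i\mathtt b$ for all $i$ with $e\notin S_i$. The word
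\[
w\df\#w_1\#w_2\cdots\#w_s\#\ \mathtt{ca}^1\mathtt b\ \mathtt{ca}^2\mathtt b\cdots\mathtt{ca}^m\mathtt b
\]
has length $O(s^3)$. We insert it into a word-structure with $n=|w|$, and store the resulting state of the program and the positions $u_1,\dots,u_m$ of the last $m$ occurrences of $\mathtt c$. This takes space $O(s^c)$, where $c$ depends only on the arities in the program.

Let $I$ be the set of indices in a query, and consider the word after the updates $\mathsf{ins}_{\mathtt d}(u_i)$ for $i\in I$. On this word, $P_1$ returns exactly the spans of $w_1,\dots,w_s$, and $P_2$ returns the span of $w_e$ if and only if $e\notin S_i$ for some $i\in I$. So $P_1\setminus P_2$ is empty if and only if $\bigcap_{i\in I}S_i$ is. We do not carry out the updates. By substitution, the answer of the program after them is given by a quantifier-free formula over the stored state, with the $u_i$ as parameters. The size of this formula depends only on $k$ and the program, so it is evaluated in constant time.
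\end{proof}

The conclusion contradicts the conjecture as soon as $k>c$. Since $\pi_\emptyset(P_1\setminus P_2)$ is in \dyncq by \cref{thm:flat}, the conjecture implies $\dynqf\subset\dyncq$, and it implies that \cref{thm:flat} cannot be lowered to \dynqf.

\section{Conclusions}\label{sec:conc}
Within the chain from \dynprop to \dynfo, the place of core spanners is now determined: they are in \dynqf and not in \dynprop. For generalized core spanners, the upper bound is \dyncqneg, and membership in \dynqf is unlikely. Whether nested differences can be handled in \dyncq remains open.

Freydenberger and Thompson~\cite{fre:dyn} suggest cut and paste operations as a topic for further work. Deleting, copying, or moving a subword of $w$ is a $4$-edit of $w\sigma$. Thus, once arithmetic and the tables for a sufficient capacity are available, \cref{lem:update} handles each of these operations in one quantifier-free step.

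We have made no attempt to keep the auxiliary data small. Their arity is large and grows with the number of atoms in the formula, so the construction is not a practical algorithm. It would be interesting to know which arity is necessary for a given core spanner.

\begin{thebibliography}{99}
\bibitem{alb:lce} D.~Albert. Longest common extension of a dynamic string in parallel constant time. arXiv:2604.12696, 2026.
\bibitem{ami:dyn} A.~Amir, G.~M. Landau, M.~Lewenstein, and D.~Sokol. Dynamic text and static pattern matching. \emph{ACM Trans. Algorithms}, 3(2), 2007.
\bibitem{bil:drc} P.~Bille, A.~R. Christiansen, P.~H. Cording, I.~L. G{\o}rtz, F.~R. Skjoldjensen, H.~W. Vildh{\o}j, and S.~Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. \emph{Algorithmica}, 80:3207--3224, 2018.
\bibitem{dat:reach} S.~Datta, R.~Kulkarni, A.~Mukherjee, T.~Schwentick, and T.~Zeume. Reachability is in DynFO. \emph{J. ACM}, 65(5), 2018.
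\bibitem{don:non} G.~Dong, J.~Su, and R.~Topor. Nonrecursive incremental evaluation of Datalog queries. \emph{Ann. Math. Artif. Intell.}, 14, 1995.
\bibitem{ete:dyn} K.~Etessami. Dynamic tree isomorphism via first-order updates. In \emph{Proc. PODS}, 1998.
\bibitem{fag:spa} R.~Fagin, B.~Kimelfeld, F.~Reiss, and S.~Vansummeren. Document spanners: A formal approach to information extraction. \emph{J. ACM}, 62(2), 2015.
\bibitem{fin:wil} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.
\bibitem{fre:splog} D.~D. Freydenberger. A logic for document spanners. \emph{Theory Comput. Syst.}, 63(7), 2019.
\bibitem{fre:dyn} D.~D. Freydenberger and S.~M. Thompson. Dynamic complexity of document spanners. In \emph{Proc. ICDT}, 2020. arXiv:1909.10869.
\bibitem{gel:dyn} W.~Gelade, M.~Marquardt, and T.~Schwentick. The dynamic complexity of formal languages. \emph{ACM Trans. Comput. Log.}, 13(3), 2012. arXiv:0812.1915.
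\bibitem{gol:space} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein, and E.~Porat. Conditional lower bounds for space/time tradeoffs. In \emph{Proc. WADS}, 2017. Numbering as in arXiv:1706.05847.
\bibitem{hes:thesis} W.~Hesse. \emph{Dynamic Computational Complexity}. PhD thesis, University of Massachusetts Amherst, 2003.
\bibitem{kar:pat} M.~Karpinski, W.~Rytter, and A.~Shinohara. An efficient pattern-matching algorithm for strings with short descriptions. \emph{Nordic J. Comput.}, 4(2), 1997.
\bibitem{koc:ipm} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 53(5), 2024.
\bibitem{pat:dynfo} S.~Patnaik and N.~Immerman. Dyn-FO: A parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.}, 55(2), 1997.
\bibitem{sch:work} J.~Schmidt, T.~Schwentick, T.~Tantau, N.~Vortmeier, and T.~Zeume. Work-sensitive dynamic complexity of formal languages. In \emph{Proc. FoSSaCS}, 2021.
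\bibitem{tho:thesis} S.~M. Thompson. \emph{Conjunctive Queries for Logic-Based Information Extraction}. PhD thesis, Loughborough University, 2022. arXiv:2208.01298.
\bibitem{zeu:dyncq} T.~Zeume and T.~Schwentick. Dynamic conjunctive queries. \emph{J. Comput. Syst. Sci.}, 88, 2017. arXiv:1704.01286.
\end{thebibliography}

\appendix
\section{Proofs for \cref{sec:main}}
\subsection{Proof of \cref{lem:match}}\label{app:match}
We begin with a well-known fact (compare~\cite{kar:pat,koc:ipm}), which we prove for completeness.

\begin{lemma}\label{lem:ap}
Let $u$ be a word of length $z$, let $Y$ be a cover, and let $c$ be an integer. Let $O$ be the set of all $o$ with $c-z<o<c$ at which $u$ occurs in $Y$. If $|O|\geq2$, then $O$ is an arithmetic progression whose difference $p<z$ is a period of $u$. Moreover, $Y(x)=Y(x+p)$ for all $x\in[\min O,\max O+z-p)$.
\end{lemma}
\begin{proof}
The distance between two distinct elements of $O$ is less than $z$, and it is a period of $u$. Let $o_1<o_2<o_3$ be consecutive in $O$, let $p\df o_2-o_1$, and let $q\df o_3-o_2$. As $p+q<z$, the number $g\df\gcd(p,q)$ is a period of $u$. The three occurrences cover $[o_1,o_3+z)$, and their starts are congruent modulo $g$. So $Y(x)=u((x-o_1)\bmod g)$ on this interval, and $u$ occurs at $o_1+g$ and at $o_2+g$. As the three occurrences are consecutive, $p=g=q$.

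For the last claim, each such $x$ lies in $[o,o+z)$ for some $o\in O$ with $o+p\in O$. Then $Y(x)=u(x-o)=Y(x+p)$.
\end{proof}

\begin{proof}[Proof of \cref{lem:match}]
By \cref{lem:tools}(2), we may assume that $X$ and $Y$ are reduced. We output only subsets of $\rM(X,Y)$, and show that each match $(i,i',j,j')$ lies in one of them.

\subparagraph*{Part 1 (short matches):}
We output $\rM(X',Y')$ for all windows $X'$ of $X$ and $Y'$ of $Y$ that have at most three blocks. If a match lies in none of these, then $[i,i')$ meets at least four blocks of $X$, or $[j,j')$ meets at least four blocks of $Y$. That interval then contains a window of two blocks.

\subparagraph*{Part 2 (long matches):}
We treat the matches for which $[i,i')$ contains a window of two blocks of $X$. For the others, we run the same procedure with $X$ and $Y$ exchanged, and replace each resulting grid $\rG(a,b,a',b',d,p)$ by $\rG(a',b',a,b,-d,p)$.

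Let such a window have the domain $[e,e+z)$ and spell the word $u$. If a match with shift $d$ contains the window, then $u$ occurs in $Y$ at $e+d$. As $X$ is reduced, $u$ is not a subword of $v$, so this occurrence does not lie inside one block. Hence, some boundary $c$ of $Y$ satisfies $c-z<e+d<c$.

There are fewer than $t^2$ pairs of a window and a boundary. We fix one, and define $O$ as in \cref{lem:ap}. Call a match with shift $d$ \emph{relevant} if
\[
i\leq e,\qquad e+z\leq i',\qquad e+d\in O.
\]
It suffices to cover the relevant matches with at most three grids that are subsets of $\rM(X,Y)$.

For every $d$ with $e+d\in\dom(Y)$, \cref{lem:tools}(1) lets us compute the grid
\[
E_d\df\rG(e-\lambda,\ e+\rho,\ e+d-\lambda,\ e+d+\rho,\ d,\ 0),
\]
where $\lambda\df\lambda_{X,Y}(e,e+d)$ and $\rho\df\rho_{X,Y}(e,e+d)$. By the definition of $\lambda$ and $\rho$, this grid is a subset of $\rM(X,Y)$ and contains every match that has shift $d$ and satisfies $i\leq e<i'$.

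With two calls of \cref{lem:tools}(3), we find the two least elements of $O$, as far as they exist. If $O=\emptyset$, no match is relevant. If $O=\{o\}$, we output $E_{o-e}$. Otherwise, let $o$ and $o+p$ be the two least elements. By \cref{lem:ap}, $p<z$ is a period of $u$, and all elements of $O$ are congruent to $o$ modulo $p$. We compute how far the period extends:
\begin{align*}
a&\df e-\lambda_{X,X}(e,e+p), & b&\df e+p+\rho_{X,X}(e,e+p),\\
a'&\df o-\lambda_{Y,Y}(o,o+p), & b'&\df o+p+\rho_{Y,Y}(o,o+p).
\end{align*}
Thus, $[a,b)$ is the maximal interval around $[e,e+z)$ on which $X$ has period $p$, and $[a',b')$ is the maximal interval around $[o,o+z)$ on which $Y$ has period $p$. By the last claim of \cref{lem:ap}, the shift $d$ of each relevant match satisfies
\begin{equation}\label{eq:inside}
a\leq e,\qquad e+z\leq b,\qquad a'\leq e+d,\qquad e+d+z\leq b'.
\end{equation}
We output $\Gamma\df\rG(a,b,a',b',o-e,p)$, and also $E_d$ for those $d\in\{b'-b,\ a'-a\}$ that satisfy $e+d\in\dom(Y)$.

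We have $X(x)=u((x-e)\bmod p)$ on $[a,b)$ and $Y(y)=u((y-o)\bmod p)$ on $[a',b')$. These letters agree whenever $y-x\equiv o-e\pmod p$, and therefore $\Gamma\subseteq\rM(X,Y)$.

Now consider a relevant match with shift $d$ that is not in $\Gamma$. As $d\equiv o-e\pmod p$, it violates one of the four bounds of $\Gamma$.

\begin{description}
\item[Case 1.] $i'>b$ or $j'>b'$.
\end{description}
Let $x\df\min(b,b'-d)$. Then $x<i'$, and~\eqref{eq:inside} gives $x\geq e+z$, so that $x-p>e\geq i$. Both $x$ and $x-p$ lie in $[i,i')$, and hence
\[
X(x)=X(x-p)\quad\text{if and only if}\quad Y(x+d)=Y(x+d-p).
\]
We have $a\leq x-p$ and $x\leq b$. By the maximality of $b$, the left equation holds if and only if $x<b$. In the same way, the right equation holds if and only if $x+d<b'$. By the choice of $x$, one of them fails. So both fail, which means $b=x=b'-d$. The match lies in $E_{b'-b}$.

\begin{description}
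\item[Case 2.] $i<a$ or $j<a'$.
\end{description}
Let $x\df\max(a,a'-d)-1$. Then $x\geq i$, and~\eqref{eq:inside} gives $x<e$, so that $x+p<e+z\leq i'$. Hence,
\[
X(x)=X(x+p)\quad\text{if and only if}\quad Y(x+d)=Y(x+d+p).
\]
By the maximality of the two intervals, the left equation holds if and only if $x\geq a$, and the right one if and only if $x+d\geq a'$. Again both must fail, which means $a=x+1=a'-d$. The match lies in $E_{a'-a}$.

Altogether, we have output $O(t^2)$ basic relations, and made a number of calls to \cref{lem:tools} that is bounded in terms of $t$.
\end{proof}

\subsection{Proof of \cref{lem:sim}}\label{app:sim}
\begin{proof}
If $n=0$, there are no updates, so let $n\geq1$. The initialization provides the constant $0$ and the successor and predecessor functions on $D$, which are first-order definable from the order. All other functions start with the value $0$, and all relations start empty. By a \emph{step}, we mean one simultaneous redefinition of the auxiliary data by quantifier-free formulas and update terms. Members of fixed finite sets are stored as tuples over $\{0,\$\}$.

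\subparagraph*{Part 1 (from updates to edits):}
We keep a copy of the set of symbol-elements, which tells us whether the updated element $u$ had a letter before the update. Let $\delta\df1$ if it had, and $\delta\df0$ otherwise. Let $\zeta\in\Sigma\cup\{\varepsilon\}$ be the new content of $u$. The value $\rank(x)$ changes by $|\zeta|-\delta$ if $x>u$, and does not change otherwise. So successor and predecessor suffice to maintain it.

With $i\df\rank(u)$, the word $v=w\sigma$ becomes $v[0,i)\cdot\zeta\cdot v[i+\delta,|v|)$. If we take $\zeta$ from the suffix $\sigma$ and omit empty parts, this is the result of a $3$-edit, provided that its length does not exceed the capacity. A bounded procedure computes this edit from $\tsize$ and the \emph{record} $(i,\delta,\zeta)$. We maintain a clock $T\df\min(\tau,n)$, where $\tau$ is the number of updates so far. For $\tau\leq n$, we store the record of update $\tau$ in unary functions at the argument $\tau$.

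\subparagraph*{Part 2 (threads):}
For each $m\in[1,n]$, \emph{thread} $m$ simulates the model of \cref{sec:main} with capacity $N\df m+|\Sigma|$. Its data are stored in functions that have $m$ as an additional argument, so that one step advances all threads at once.

Thread $m$ writes a value as $q(m+1)+y$ with a \emph{digit} $y\in[0,m]\subseteq D$. As $N\leq|\Sigma|(m+1)$, the integer $q$ comes from a finite set that does not depend on $m$. Thus, a value is a tuple over $D$ of fixed length, and a table is a tuple of auxiliary functions. Comparisons are quantifier-free. Adding or subtracting $1$ needs only successor, predecessor, and comparisons with $0$ and $m$; this also yields all constants and $N$.

For addition and subtraction, it suffices to have the functions $(y+y')\bmod(m+1)$ and $(y-y')\bmod(m+1)$ on digits: a carry occurs if and only if the first is less than $y$, and a borrow if and only if $y<y'$. The thread builds both in $m+1$ steps. The first step sets the entries with $y'=0$ to $y$. Each further step obtains the entries for the next $y'$ from those for $y'-1$, by cyclic successor and predecessor on $[0,m]$. From then on, each bounded procedure unfolds into a tuple of update terms, and each round is a step.

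Next, the thread runs the loops from \cref{lem:init}, which completes its \emph{set-up}. To control all this, it stores the number of its current loop and a counter. The set-up takes $s_m\leq Cm$ steps, for an integer $C$ that depends on neither $m$ nor $n$. After the set-up, the thread keeps a pointer to the last record that it has processed. In each step, it processes the next record by \cref{lem:update} if there is one, and idles otherwise.

\subparagraph*{Part 3 (schedule):}
On each of the first $n$ updates, which it recognizes by the clock, the program stores the record and then lets all threads make $C+1$ steps. On each later update, thread $n$ makes one step, in which it processes the current record directly. Each update thus takes a constant number of steps, and the program is a \dynqf-program.

For $\tau\leq n$, let $f(\tau)$ be the number of non-idle steps of thread $m$ during the first $\tau$ updates. Then $f(0)=0$ and $f(\tau)=\min(f(\tau-1)+C+1,\ s_m+\tau)$. By induction,
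\[
f(\tau)=\min\bigl((C+1)\tau,\ s_m+\tau\bigr),
\]
and so $f(m)=s_m+m$. Hence, after update $m$, thread $m$ has finished its set-up and processed all $m$ records. Up to this point, $w$ has never had more than $m$ letters. Therefore, the position in each of these records is a digit of the thread, no edit has exceeded its capacity, and it holds the tables for $w\sigma$. Since $|w|\leq n$ at all times, thread $n$ also remains correct after update $n$.

It follows that after every update, thread $T$ holds the tables for $w\sigma$. Threads $m<T$ may have exceeded their capacity, but they are never consulted again and do not affect other threads. Finally, all values of $\rank$ are at most $|w|\leq T$. They are therefore digits of thread $T$, and can be passed to its bounded procedures.
\end{proof}

\end{document}
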